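\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\smalltitle}[1]{\par\bigskip\noindent\textbf{#1}\ }

\begin{document}

\title[The Trotter--Winkler Constants of Odd Index]{The Trotter--Winkler Constants of Odd Index\\ and the Limits of Local Maximum Rules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Trotter--Winkler constant $\lambda_m$ is the largest probability with which a function of $m$ consecutive independent random variables can drop from $1$ to $0$ when its window moves one step. Its value is known for even $m$. For odd $m$, we prove that $\lambda_m=(m+1)/(2m+4)-O(m^{-4})$, which determines its asymptotic expansion through the term of order $m^{-3}$. We also show that the exponent $4$ is optimal among all rules that take a fixed value when the central variable is the largest. For these rules, the least possible loss lies between $(2-o(1))m^{-4}$ and $(3+o(1))m^{-4}$. The results apply to independent sets in de Bruijn graphs and to distributed $2$-coloring of cycles.
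\end{abstract}

\maketitle

\section{Introduction}

Suppose that events $E_A$ are indexed by the $m$-element subsets $A$ of $\{1,\dots,n\}$. Call $(A,B)$ a \emph{shift pair} if the largest $m-1$ elements of $A$ are the smallest $m-1$ elements of $B$. Trotter and Winkler \cite{TW} asked how large the minimum of $\P(E_A\setminus E_B)$ over all shift pairs can be. As $n\to\infty$, the answer converges to a constant $\lambda_m$. In this paper, we determine $\lambda_m$ for odd $m$ up to an error of order $m^{-4}$, and we prove that a natural class of constructions cannot have a smaller order of error.

\smalltitle{Context of the problem.}
For $m=1$, independent fair coins give $\P(E_i\setminus E_j)=1/4$, and no long sequence of events does essentially better. For general $m$, it is again enough to consider functions of independent variables, by a theorem of Majer and Novaga \cite{MN12}. One then colors each window of $m$ consecutive variables with one of two colors, and tries to give neighboring windows different colors as often as possible.

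The same constants occur elsewhere. The independence ratio of the de Bruijn graph on words of length $m+1$ tends to $\lambda_m$ as the alphabet grows \cite{MN26}. In distributed computing, a node of a directed cycle sees $2T+1$ random labels after $T$ rounds. The least expected fraction of monochromatic edges left by a $T$-round $2$-coloring algorithm is therefore $1-2\lambda_{2T+1}$. Flin, Raevskaya, Stimpert, Suomela and Yang \cite{Flin} study this quantity for $T=1$ as a benchmark for quantum algorithms. Here the odd indices are the ones that matter.

\smalltitle{Existing results.}
Trotter and Winkler proved that $\lambda_m$ is strictly increasing, that $\lambda_1=1/4$ and $\lambda_2=1/3$, and that $\lambda_m\ge m/(2m+2)$. They also showed that $\lambda_5\ge 27/64$, so this lower bound is not always tight. Majer and Novaga \cite{MN12} proved that it is tight for all even $m$. For odd $m$, these results give
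\begin{equation}\label{eq:old}
\frac{m}{2m+2}\ \le\ \lambda_m\ <\ \frac{m+1}{2m+4},
\end{equation}
an interval whose length has order $m^{-2}$. Recent work has concentrated on $m=3$. The bounds $91/240\le\lambda_3\le 11/28$ are proved in \cite{MN26}, much closer bounds in \cite{Flin}, and the exact optimum is the subject of \cite{exact}. We know of no published improvement of \eqref{eq:old} for odd $m\ge7$.

\smalltitle{Our results.}
Theorem~\ref{thm:upper} gives an explicit rule that comes within $7m^{-4}$ of the upper bound in \eqref{eq:old} for every odd $m\ge5$. It improves the published lower bounds in all these cases, including $m=5$. It also completes the answer to when $\lambda_m=m/(2m+2)$: this holds exactly when $m=1$ or $m$ is even.

Theorem~\ref{thm:lower} goes in the other direction. Consider any rule, however complicated, that gives the same color to all windows whose central entry is the largest. Such a rule loses at least $(2-o(1))m^{-4}$ against the upper bound. Our rule belongs to this class and loses $(3+o(1))m^{-4}$, so the optimal order in the class is exactly $m^{-4}$. For unrestricted rules we prove a much weaker explicit lower bound on the loss, valid when $m+2$ is prime.

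\smalltitle{Cycles of exchangeable variables.}
Our lower bounds on the loss come from running a rule on a cycle of $m+2$ independent variables. This cycle has odd length, so some pair of neighboring windows has equal colors. That observation is standard; see \cite[Section 3]{Flin}. We use in addition that each window ignores two \emph{adjacent} variables of the cycle. By raising three consecutive variables in turn, we carry the color of one window over to another. This forces extra monochromatic pairs.

Our construction starts from the parity of the position of the maximum. This is the optimal rule for even $m$ \cite{MN12,MN26}, and the same idea underlies the mod-minimizer of \cite{GKP}. The change we make concerns windows whose maximum lies at an end.

\smalltitle{Outlook.}
We do not determine the exact value of $\lambda_m$ for any odd $m\ge5$. Nor do we determine the order of the loss for unrestricted rules, and we do not know whether it decays faster than every power of $m$. By Theorem~\ref{thm:lower}, any rule with loss $o(m^{-4})$ has to use both colors on windows whose maximum is at the center.

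\section{Measure-Theoretic Version of the Problem}\label{sec:measure}

A \emph{rule} of length $m$ is a measurable map $F\colon[0,1]^m\to\{0,1\}$, whose values we call colors. Let $X_1,X_2,\dots$ be independent and uniform on $[0,1]$, and put
\begin{align*}
\Phi(F)&=\P\bigl(F(X_1,\dots,X_m)=1,\ F(X_2,\dots,X_{m+1})=0\bigr),\\
\mu(F)&=\P\bigl(F(X_1,\dots,X_m)=F(X_2,\dots,X_{m+1})\bigr).
\end{align*}
The two colors in these formulas have the same distribution. Hence the outcomes $(1,0)$ and $(0,1)$ are equally likely, and
\begin{equation}\label{eq:phimu}
\Phi(F)=\frac{1-\mu(F)}{2}.
\end{equation}

\begin{theorem}[Majer and Novaga \cite{MN12}; see also {\cite[Section 1]{MN26}}]\label{thm:variational}
For every $m\ge1$, we have $\lambda_m=\sup_F\Phi(F)$, where $F$ ranges over the rules of length $m$.
\end{theorem}

One inequality is easy to see. For $A=\{a_1<\dots<a_m\}$, let $E_A$ be the event $F(X_{a_1},\dots,X_{a_m})=1$. Every increasing subsequence of the $X_i$ has the same law, so $\P(E_A\setminus E_B)=\Phi(F)$ for all shift pairs. We use Theorem~\ref{thm:variational} only to translate statements about rules into statements about $\lambda_m$.

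From now on, $m\ge3$ is odd and $N=m+2$. The \emph{loss} of a rule is
\begin{equation}\label{eq:loss}
\Delta(F)=\frac{m+1}{2m+4}-\Phi(F)=\frac12\Bigl(\mu(F)-\frac1N\Bigr).
\end{equation}

\section{Cycles and Anchors}\label{sec:tools}

\subsection{Defects on a cycle}
We regard $x\in[0,1]^N$ as an $N$-periodic sequence indexed by $\Z$. Its windows are
\[
W_e(x)=(x_{e+1},\dots,x_{e+m}),\qquad e\in\Z .
\]
The window $W_e$ contains every coordinate of the cycle except $x_{e-1}$ and $x_e$.

\begin{definition}[defects]
Given a rule $F$, an index $e$ is a \emph{defect} of $x$ if $F(W_e(x))=F(W_{e+1}(x))$. The number of defects modulo $N$ is denoted by $D(x)$.
\end{definition}

\begin{lemma}[loss and defects]\label{lem:defects}
The number $D(x)$ is odd for every $x$. If $X$ is uniform on $[0,1]^N$, then
\[
\Delta(F)=\frac{\E[D(X)-1]}{2N}\ \ge\ \frac{\P(D(X)\ge3)}{N}.
\]
\end{lemma}

\begin{proof}
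The color changes an even number of times around the cycle, and $N$ is odd, so $D(x)$ is odd. Two neighboring windows together involve $m+1$ distinct coordinates. Each index is therefore a defect of $X$ with probability $\mu(F)$, and $\E D(X)=N\mu(F)$. Now use \eqref{eq:loss}.
\end{proof}

In particular, the loss is nonnegative. It is convenient to remove the alternation of colors by setting
\begin{equation}\label{eq:h}
h_e(x)=(-1)^{e+F(W_e(x))}.
\end{equation}
Then $h_{e+N}=-h_e$, and $e$ is a defect exactly when $h_e\ne h_{e+1}$.

\subsection{Anchors}
Consider distinct real numbers indexed by an interval $[a,b]$ of integers.

\begin{definition}[anchors]\label{def:anchor}
Put $L[a,a]=R[a,a]=a$. For $a<b$, let $t$ be the position of the largest number in $[a,b]$, and define
\[
L[a,b]=\begin{cases}L[a+1,b]&\text{if }t=a,\\ t&\text{if }t>a,\end{cases}
\qquad
R[a,b]=\begin{cases}R[a,b-1]&\text{if }t=b,\\ t&\text{if }t<b.\end{cases}
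\]
The \emph{anchor} of the interval is
\[
A[a,b]=\begin{cases}L[a+1,b]&\text{if }t=a,\\ t&\text{if }a<t<b,\\ R[a,b-1]&\text{if }t=b.\end{cases}
\]
The \emph{anchor rule} $F_m$ assigns the color $A[1,m]\bmod 2$ to a window with distinct entries, and the color $0$ to all other windows.
\end{definition}

Thus a maximum at an end is discarded, and further maxima are discarded as long as they lie at the \emph{same} end. Reversing the order of the positions interchanges $L$ and $R$ and reflects the anchor.

\begin{example}
A window with the relative order $(7,6,2,5,1,4,3)$ has anchor $4$, since its first two entries are discarded. A window with the relative order $(7,2,1,5,3,4,6)$ has anchor $7$: after the first entry is discarded, the last one is accepted. For $m=3$, the anchor rule only detects whether the middle entry is the largest, so it gives nothing new.
\end{example}

\begin{definition}[local maximum rules]
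A rule is a \emph{local maximum rule} if it is constant on the set of windows whose entry in position $(m+1)/2$ is larger than all the others.
\end{definition}

Nothing is assumed about the remaining windows, and the rule may use the values of the entries as well as their order. In the distributed setting, the condition says that all nodes holding the largest label in their own view choose the same color. Up to the null set of ties, which we may recolor, $F_m$ is a local maximum rule.

\section{The Constants of Odd Index}\label{sec:results}

\begin{theorem}[loss of the anchor rule]\label{thm:upper}
For every odd $m\ge5$,
\begin{equation}\label{eq:main}
\frac{m+1}{2m+4}-\frac{7}{(m-1)m(m+1)(m+2)}\ \le\ \Phi(F_m)\ \le\ \lambda_m\ \le\ \frac{m+1}{2m+4}.
\end{equation}
Moreover, $\Delta(F_m)=3m^{-4}+O(m^{-5})$.
\end{theorem}

Since $(m-1)m(m+1)(m+2)\ge m^4$, the error in \eqref{eq:main} is at most $7m^{-4}$. In particular,
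\[
\lambda_m=\frac12-\frac1{2m}+\frac1{m^2}-\frac2{m^3}+O(m^{-4})\qquad(m\text{ odd}).
\]
The proof computes $\Phi(F_m)$ exactly. Here are the first values.
\[
\begin{array}{c|c|c|c}
m&\text{earlier lower bound}&\Phi(F_m)&\text{upper bound}\\ \hline
5&27/64\approx0.42188&19/45\approx0.42222&3/7\approx0.42857\\
7&7/16=0.43750&1117/2520\approx0.44325&4/9\approx0.44444\\
9&9/20=0.45000&102997/226800\approx0.45413&5/11\approx0.45455
\end{array}
\]

\begin{theorem}[optimal order for local maximum rules]\label{thm:lower}
As $m\to\infty$ through odd values,
\[
\frac{2-o(1)}{m^4}\ \le\ \inf_F\Delta(F)\ \le\ \frac{3+o(1)}{m^4},
\]
where the infimum is over all local maximum rules of length $m$.
\end{theorem}

For unrestricted rules, the infimum of the loss is positive by \eqref{eq:old}. This can also be seen from the theorem of Alon and Feldheim \cite{AF} that three consecutive windows have the same color with probability bounded away from zero, but that argument uses hypergraph Ramsey numbers. A divisibility argument gives an explicit bound when $N$ is prime.

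\begin{proposition}\label{prop:prime}
If $m+2$ is prime, then
\[
\frac{m+1}{2m+4}-\lambda_m\ \ge\ \frac{(m+1)!}{(2m+3)!}.
\]
\end{proposition}

We record three consequences of Theorem~\ref{thm:upper}.

\begin{corollary}\label{cor:applications}
\leavevmode
\begin{enumerate}
\item For a positive integer $j$, we have $\lambda_j=j/(2j+2)$ if and only if $j=1$ or $j$ is even.
\item For even $k\ge6$, the independence ratio of the de Bruijn graph on words of length $k$ tends, as the alphabet grows, to a limit between $k/(2k+2)-7(k-1)^{-4}$ and $k/(2k+2)$.
\item For $T\ge2$, let $p_T$ be the infimum of the expected fraction of monochromatic edges over $T$-round randomized algorithms that $2$-color long directed cycles using private random labels. Then
\[
\frac1{2T+3}\ \le\ p_T\ \le\ \frac1{2T+3}+\frac{14}{(2T+1)^4}.
\]
\end{enumerate}
\end{corollary}

\begin{proof}
For (1), equality for $j=1$ and for even $j$ is proved in \cite{TW,MN12}, and $\lambda_3\ge91/240>3/8$ by \cite{MN26}. For odd $j\ge5$, the two sides of \eqref{eq:old} differ by $1/(2(j+1)(j+2))$. This exceeds the error in \eqref{eq:main}, because $(j-1)j>14$. For (2), the limit is $\lambda_{k-1}$ by \cite{MN26}. For (3), an algorithm is a rule of length $2T+1$, so $p_T=1-2\lambda_{2T+1}$ by \eqref{eq:phimu}.
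\end{proof}

\begin{remark}
The lower bound in (3) also holds for quantum algorithms on anonymous nodes that share no prior entanglement and do not know the length of the cycle. Indeed, the joint law of the outputs of two neighbors depends only on a path of $2T+2$ nodes, so it is the same on a cycle of length $2T+3$. For this task, the advantage of such algorithms over classical ones is therefore at most $14(2T+1)^{-4}$.
\end{remark}

\section{Proofs of the Main Results}\label{sec:proofs}

We first compute the loss of the anchor rule from two recursions. We then prove an inequality for local maximum rules and deduce Theorem~\ref{thm:lower} by a coupling. The proof of Proposition~\ref{prop:prime} is independent of both arguments.

\smalltitle{Loss of the anchor rule.}
In this part, the entries are independent and uniform. Given the positions of the largest few entries, the relative order of the others is uniformly random. We use this fact in each conditioning below. For an interval $[a,b]$ with $n$ elements, put
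\[
g_n=\E(-1)^{b-L[a,b]},\qquad
\alpha_n=\P\bigl(L[a,b]\not\equiv L[a,b+1]\bigr),
\]
where all congruences are modulo $2$.

\begin{lemma}[recursions]\label{lem:recursions}
We have $g_1=\alpha_1=1$, and for $n\ge2$,
\begin{equation}\label{eq:recursions}
g_n=\frac{g_{n-1}+\mathbf 1_{\{n\text{ even}\}}}{n},\qquad
\alpha_n=\frac{\alpha_{n-1}+(1+g_n)/2}{n+1}.
\end{equation}
Consequently, $0\le g_n\le2/n$ and $0\le\alpha_n\le2/(n+1)$. If $[a,b]$ has an even number $n$ of elements, then
\begin{equation}\label{eq:LR}
\P\bigl(L[a,b]\not\equiv R[a,b]\bigr)=g_n .
\end{equation}
\end{lemma}

\begin{proof}
The initial values follow from $L[a,a]=a$ and $L[a,a+1]=a+1$.

For $g_n$, condition on the position $t$ of the maximum in $[a,b]$. The case $t=a$ contributes $g_{n-1}/n$. The other cases contribute $n^{-1}\sum_{i=0}^{n-2}(-1)^i$, and this sum is $1$ for even $n$ and $0$ for odd $n$.

For $\alpha_n$, condition on the position $t$ of the maximum in $[a,b+1]$. If $t=a$, both intervals lose their first entry, and the conditional probability is $\alpha_{n-1}$. If $a<t\le b$, both positions equal $t$. If $t=b+1$, then $L[a,b+1]=b+1$. The parities then differ exactly when $b-L[a,b]$ is even, which has probability $(1+g_n)/2$. This proves \eqref{eq:recursions}, and the bounds follow by induction.

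For \eqref{eq:LR}, an interior maximum gives $L[a,b]=R[a,b]$. A maximum at $a$ gives $R[a,b]=a$ and $L[a,b]=L[a+1,b]$. Since $b-a$ is odd, their parities differ exactly when $b-L[a+1,b]$ is even. This has probability $(1+g_{n-1})/2$. A maximum at $b$ is symmetric, so the total is $(1+g_{n-1})/n=g_n$.
\end{proof}

\begin{lemma}[monochromatic probability]\label{lem:formula}
For odd $m\ge3$,
\begin{equation}\label{eq:formula}
(m+1)\,\mu(F_m)=1-\frac{m-2}{m}\,g_{m-1}+\frac2m\,\alpha_{m-2}.
\end{equation}
\end{lemma}

\begin{proof}
The two neighboring windows have colors $A[1,m]$ and $A[2,m+1]-1$ modulo $2$. Hence
\[
\mu(F_m)=\P\bigl(A[1,m]\not\equiv A[2,m+1]\bigr).
\]
Let $t$ be the position of the maximum in $[1,m+1]$. If $3\le t\le m-1$, both anchors equal $t$. By reflection, the cases $t=m$ and $t=m+1$ contribute the same amounts as $t=2$ and $t=1$.

If $t=2$, the anchors are $2$ and $L[3,m+1]$. As $m+1$ is even, their parities differ with probability $(1-g_{m-1})/2$.

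If $t=1$, the first anchor is $L[2,m]$. Let $s$ be the position of the second largest entry, which is uniform on $[2,m+1]$.
\begin{itemize}
\item If $3\le s\le m$, both anchors equal $s$.
\item If $s=2$, the anchors are $L[3,m]$ and $L[3,m+1]$. Their parities differ with probability $\alpha_{m-2}$.
\item If $s=m+1$, the anchors are $L[2,m]$ and $R[2,m]$. Their parities differ with probability $g_{m-1}$, by \eqref{eq:LR}.
\end{itemize}
Altogether,
\[
\mu(F_m)=\frac2{m+1}\Bigl(\frac{1-g_{m-1}}2+\frac{\alpha_{m-2}+g_{m-1}}m\Bigr),
\]
which is \eqref{eq:formula}.
\end{proof}

For example, $g_4=\alpha_3=1/3$ gives $\mu(F_5)=7/45$ and $\Phi(F_5)=19/45$.

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
The last two inequalities in \eqref{eq:main} follow from Theorem~\ref{thm:variational} and Lemma~\ref{lem:defects}. It remains to estimate $\Delta(F_m)$.

Put $n=m-3$, an even number that is at least $2$, and put $r=2\alpha_n-ng_{n+1}$. By \eqref{eq:recursions},
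\[
g_{m-1}=\frac{1+g_{n+1}}{m-1},\qquad
2\alpha_{m-2}=\frac{2\alpha_n+1+g_{n+1}}{m-1}.
\]
Substitution in \eqref{eq:formula} gives
\[
(m+1)\,\mu(F_m)=1-\frac{m-3}{m(m-1)}+\frac{r}{m(m-1)}.
\]
Subtract $(m+1)/(m+2)$ and use $m(m-1)-(m-3)(m+2)=6$. With \eqref{eq:loss}, this yields
\begin{equation}\label{eq:exactloss}
\Delta(F_m)=\frac{3+(m+2)r/2}{(m-1)m(m+1)(m+2)}.
\end{equation}

Since $n$ is even, we have $(n+1)g_{n+1}=g_n$ and $ng_n=1+g_{n-1}$. Therefore
\[
(n+1)r=2\alpha_{n-1}+1+g_n-ng_n=2\alpha_{n-1}+g_n-g_{n-1}.
\]
The bounds of Lemma~\ref{lem:recursions} now give $r=O(m^{-2})$ and $r\le6/((m-3)(m-2))$. For $m\ge5$, it follows that
\[
\frac{(m+2)r}{2}\le\frac{3(m+2)}{(m-3)(m-2)}\le\frac72 .
\]
Both assertions of the theorem follow from \eqref{eq:exactloss}.
\end{proof}

\smalltitle{Raising three consecutive entries.}
Now let $F$ be any local maximum rule, and put $k=(m+1)/2$. Interchanging the colors preserves $D$ and $\Delta$. We may therefore assume that $F$ takes the value $k\bmod2$ whenever the central entry is the largest.

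On a cycle with a single defect, the position of the maximum determines the direction in which the signs \eqref{eq:h} change.

\begin{lemma}[monotonicity near the maximum]\label{lem:monotone}
Suppose that $x_l$ is strictly larger than the other $N-1$ coordinates of $x$ and that $D(x)=1$. Then $(-1)^l h_e(x)$ is nonincreasing for $l-k\le e\le l+k+1$.
\end{lemma}

\begin{proof}
The central entry of $W_{l-k}(x)$ is $x_l$, so $h_{l-k}(x)=(-1)^l$. The given range runs from $l-k$ to $l-k+N$, and so contains exactly one change of sign.
\end{proof}

The next lemma applies this to three cycles, with maxima at positions of alternating parity. Its conclusion concerns a fourth cycle, on which nothing is assumed.

\begin{lemma}[three raised entries]\label{lem:raise}
Let $x\in[0,1]^N$, and let $y_1,y_2,y_3\in[0,1]$ exceed all coordinates of $x$, with $y_2>\max(y_1,y_3)$. Obtain $x'$ from $x$ by replacing $x_1$ with $y_1$. Obtain $x''$ by replacing $x_3$ with $y_3$. Obtain $y$ by replacing $x_1,x_2,x_3$ with $y_1,y_2,y_3$. If
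\[
D(x')=D(x'')=D(y)=1,
\]
then $h_2(x)\le h_4(x)$.
\end{lemma}

\begin{proof}
The maxima of $x'$, $y$ and $x''$ are at positions $1$, $2$ and $3$, respectively. Recall that $h_e$ does not depend on coordinates $e-1$ and $e$. Using this for the equalities and Lemma~\ref{lem:monotone} for the inequalities, we get
\[
h_2(x)=h_2(x')\le h_3(x')=h_3(y)\le h_2(y)=h_2(x'')\le h_4(x'')=h_4(x).\qedhere
\]
\end{proof}

The conclusion of the lemma fails for one rotation of every cycle with a single defect. One of the three modified cycles must then have extra defects, and it remains to count how often this happens.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
The upper bound follows from Theorem~\ref{thm:upper}. For the lower bound, let $X$ be uniform on $[0,1]^N$ and put $\varepsilon=\P(D(X)\ge3)$.

For $c\in\Z/N\Z$, let $C_c$ be the event that $X_c$ is the largest coordinate and that $X_{c-1},X_{c+1}$ are the next two, in either order. These $N$ events are disjoint, and each has probability $2/(N(N-1)(N-2))$. Let $y$ have the law of $X$ conditioned on $C_2$. Since $D$ is invariant under rotation,
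\begin{equation}\label{eq:y}
\P(D(y)\ge3)\le\frac{(N-1)(N-2)}2\,\varepsilon .
\end{equation}

Put $u=\min(y_1,y_3)$. Given $y_1,y_2,y_3$, the other coordinates of $y$ are independent and uniform on $[0,u]$. Form $x$ from $y$ by replacing its first three coordinates with fresh independent uniform variables on $[0,u]$. Thus, given $y_1,y_2,y_3$, the vector $x$ is uniform on $[0,u]^N$. Define $x'$ and $x''$ as in Lemma~\ref{lem:raise}.

Let $G$ be the event $u^N\ge1/N$. Conditioning on $C_2$ does not change the law of the order statistics, so $u$ is distributed as the third largest of $N$ uniform variables. Hence $\P(G)$ is the probability that a binomial variable with parameters $N$ and $1-N^{-1/N}$ is at least $3$. Its mean is asymptotic to $\log N$, so $\P(G)\to1$. This probability does not depend on $F$.

Restricted to $G$, the law of $x$ has density at most $N$ with respect to Lebesgue measure. Thus
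\begin{equation}\label{eq:x}
\P(D(x)\ge3,\ G)\le N\varepsilon .
\end{equation}
The densities of the $N$ order statistics sum to $N$, and the law of $y_1$ is a mixture of two of their laws. So $y_1$ has density at most $N$. Given $y_1,y_2,y_3$, the other coordinates of $x'$ have joint density at most $u^{-(N-1)}$, which is at most $N$ on $G$. Restricted to $G$, the law of $x'$ therefore has density at most $N^2$. It is supported on cycles with their maximum at position $1$. By rotation invariance, the set of such cycles with $D\ge3$ has Lebesgue measure $\varepsilon/N$. The same reasoning applies to $x''$, and we obtain
\begin{equation}\label{eq:xprime}
\P(D(x')\ge3,\ G)\le N\varepsilon,\qquad \P(D(x'')\ge3,\ G)\le N\varepsilon .
\end{equation}

If $D(x)=1$, the colors around the cycle alternate except for one repetition. There is then exactly one $e$ modulo $N$ with $F(W_e(x))=0$ and $F(W_{e+2}(x))=1$. Let $B$ be the event that $D(x)=1$, that $G$ holds, and that this index is $e=2$. Given $y_1,y_2,y_3$, the law of $x$ is invariant under rotation. Together with \eqref{eq:x}, this gives
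\[
\P(B)=\frac{\P(D(x)=1,\ G)}N\ge\frac{\P(G)-N\varepsilon}{N}.
\]

On $B$, we have $h_2(x)=1$ and $h_4(x)=-1$. By Lemma~\ref{lem:raise}, one of $x',x'',y$ has at least three defects. Hence \eqref{eq:y} and \eqref{eq:xprime} imply
\[
\frac{\P(G)-N\varepsilon}{N}\le2N\varepsilon+\frac{(N-1)(N-2)}2\,\varepsilon .
\]
Solving for $\varepsilon$ and applying Lemma~\ref{lem:defects}, we conclude that
\[
\Delta(F)\ge\frac{\varepsilon}{N}\ge\frac{2\,\P(G)}{N^4+N^3+4N^2}=\frac{2-o(1)}{m^4},
\]
uniformly over all local maximum rules.
\end{proof}

\smalltitle{Cycles of prime length.}
The last argument averages over all arrangements of a finite exchangeable sample. This device is used in \cite[Section 4]{Flin}, where it is also observed that nine symbols suffice to improve the cycle bound for $m=3$. The proof below extends that observation to $2N-1$ symbols for every prime $N\ge5$.

\begin{proof}[Proof of Proposition~\ref{prop:prime}]
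Fix a rule $F$ and independent uniform variables $X_1,\dots,X_{2N-1}$. Consider the cyclic arrangements of $N$ distinct indices from $\{1,\dots,2N-1\}$, up to rotation. Their number is
\[
K=\frac{(2N-1)!}{N!}=(N+1)(N+2)\cdots(2N-1),
\]
which is not divisible by the prime $N$. Each arrangement determines a cycle of variables. Let $S$ be the total number of defects in these $K$ cycles.

Whether an index is a defect depends only on an ordered tuple of $N-1$ consecutive variables. Each ordered tuple of $N-1$ distinct indices occurs consecutively in exactly $N$ arrangements, one for each remaining index. Therefore $N$ divides $S$, and $S\ne K$. Every cycle has an odd number of defects, so $S\ge K+2$.

Each of the $K$ cycles is uniformly distributed on $[0,1]^N$. Taking expectations gives $\E[D-1]\ge2/K$. By Lemma~\ref{lem:defects},
\[
\Delta(F)\ge\frac1{NK}=\frac{(N-1)!}{(2N-1)!}=\frac{(m+1)!}{(2m+3)!}.
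\]
The claim follows from Theorem~\ref{thm:variational}.
\end{proof}

\end{document}
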